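\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the functional central limit theorem for sequential sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_{n,t}$ be the sequential sample covariance matrix built from the first $\lfloor nt\rfloor$ of $n$ independent $p$-dimensional observations, where $p/n\to y\in(0,\infty)$, and let $f$ be analytic. D\"ornemann and Dette showed that the process $(\tr f(B_{n,t}))_{t\in[t_0,1]}$, suitably centered, has a Gaussian weak limit. We give a short proof of their theorem. Starting from the deterministic equivalent of $B_{n,t}$, we insert the observations one at a time. The log-determinant then becomes a martingale of plain quadratic forms plus a drift, and one scalar Riccati equation determines both mean and covariance. Tightness follows in a few lines, and moments of any order above $8$ suffice in place of $12$.
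\end{abstract}

\noindent Keywords: linear spectral statistic, sequential sample covariance matrix, functional central limit theorem, log-determinant, method of characteristics.

\noindent AMS subject classification: Primary 60B20, 60F17; Secondary 15A18.

\section{Introduction}\label{sec1}

Many tests for a high-dimensional covariance matrix rest on a linear spectral statistic $\tr f(B_n)$ of the sample covariance matrix $B_n$. The asymptotic normality of these statistics goes back to \citet{jonsson} for polynomials and identity population covariance, and to \citet{bs04} for analytic functions and a general population covariance $T_n$. Less regular functions and general fourth moments were treated later \citep[see, for example,][]{shcherbina,najimyao}. Joint fluctuations for nested or overlapping submatrices were described by \citet{borodin} in the Wigner case and by \citet{dumitriu} in the Wishart case.

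With a view to change-point problems, \citet{dd} considered the matrices
\begin{equation}\label{B}
B_{n,t}=\sum_{j=1}^{\lfloor nt\rfloor}r_jr_j^*,\qquad r_j=n^{-1/2}T_n^{1/2}x_j,
\end{equation}
where the vectors $x_j$ have independent standardized entries. They proved that $\tr f(B_{n,t})$, after centering, converges weakly as a process in $t$. Other sequential spectral statistics have been studied since \citep{dp,bao}, but we know of no second proof of this theorem. The original one follows the scheme of \citet{bs04}, which remains in common use \citep[see, for example,][]{hazarika}: the trace of the resolvent is split into a centered part and a bias. The centered part is a Doob martingale whose increments average over all later observations, and its tightness in $t$ takes a long series of moment estimates. The bias needs a separate second-order analysis, uniformly in $t$ and close to the real axis.

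In this paper we use a different decomposition. For nonreal $z$, the resolvent $(B_{n,t}-z)^{-1}$ has a deterministic equivalent $(tbT_n-z)^{-1}$ with a scalar $b$. For integer $nt$ we join the two by
\[
D_j=\sum_{i\le j}r_ir_i^*+\Big(t-\frac jn\Big)bT_n-z,\qquad 0\le j\le nt,
\]
so that step $j$ exchanges $bT_n/n$ for $r_jr_j^*$. The matrix $D_j$ does not involve later observations, and the choice of $b$ cancels the first-order drift of $\log\det D_j$. What remains is a sum of centered quadratic forms and a second-order drift. This drift and the conditional variances are given by the same trace, which approximately solves $\phi'=\phi^2$. No separate treatment of the bias is needed, and we do not use the classical central limit theorem for $\tr f(B_n)$.

The ingredients have a history. \citet{mp} already added rank-one terms successively and solved the resulting differential equation along characteristics. For matrix diffusions, resolvents along characteristics are approximate martingales; see \citet{sw}, \citet{hl}, who derive a central limit theorem in this way, and \citet{mm} for sample covariance matrices. The path $(D_j)$ is a discrete relative of these flows. It also resembles Lindeberg's exchange method \citep{chatterjee} and the rank-one updates with a moving barrier of \citet{bss} and \citet{ct}. Writing a log-determinant as a sum of logarithms of quadratic forms is Girko's method \citep[see][]{nv}, and deterministic equivalents of log-determinants appear in \citet{hln}. Traces with two resolvents are analyzed by leave-one-out arguments in \citet{stark}. Our contribution is to combine these ideas so that mean, covariance and tightness follow from one expansion.

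\section{The sequential central limit theorem}\label{sec2}

Let $x_j=(x_{1j},\dots,x_{pj})^\top$ in \eqref{B}, where $p=p_n$ and $y_n=p/n\to y\in(0,\infty)$. We write $F^A$ for the empirical spectral distribution of a Hermitian matrix $A$, and $H$ for the weak limit of $H_n=F^{T_n}$. Scalars are identified with multiples of the identity matrix, and $\cov(U,V)=\E[(U-\E U)\overline{(V-\E V)}]$.

Let $F^{c,H}$ be the generalized Mar\v cenko--Pastur law with ratio $c$. Denote by $F_t$ and $\underline F_t$ the images under $x\mapsto tx$ of $F^{y/t,H}$ and of its companion $(1-y/t)\delta_0+(y/t)F^{y/t,H}$. Both are probability measures on $[0,\infty)$. Put $s_t(z)=\int(x-z)^{-1}d\underline F_t(x)$. After this rescaling, the Mar\v cenko--Pastur equations \citep{silverstein} read
\begin{equation}\label{MP}
z=-\frac1{s_t(z)}+y\int\frac{\lambda\,dH(\lambda)}{1+\lambda ts_t(z)},\qquad
\int\frac{dF_t(x)}{x-z}=-\frac1z\int\frac{dH(\lambda)}{1+\lambda ts_t(z)}.
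\end{equation}
For $z$ in the upper half-plane $\C^+$, the first equation has no other solution in $\C^+$. For nonreal $z_1,z_2$, abbreviate $s_{(i)}=s_{t_i}(z_i)$ and define
\begin{align*}
a(z_1,z_2,t_1,t_2)&=y\int\frac{\lambda^2s_{(1)}s_{(2)}}{(1+\lambda t_1s_{(1)})(1+\lambda t_2s_{(2)})}\,dH(\lambda),\\
\Gamma(z_1,z_2,t_1,t_2)&=-\log\big(1-(t_1\wedge t_2)\,a(z_1,z_2,t_1,t_2)\big),\\
\sigma^2_{t_1,t_2}(z_1,z_2)&=\partial_{z_1}\partial_{z_2}\Gamma(z_1,z_2,t_1,t_2).
\end{align*}
All logarithms are principal values; Lemma \ref{lem_det} will show that $(t_1\wedge t_2)|a|<1$. Subtracting two copies of the first equation in \eqref{MP} gives
\begin{equation}\label{aid}
(t_2s_{(2)}-t_1s_{(1)})\,a(z_1,z_2,t_1,t_2)=s_{(2)}-s_{(1)}+(z_1-z_2)s_{(1)}s_{(2)}.
\end{equation}
The symbols $F_{n,t}$, $\underline F_{n,t}$, $s_{n,t}$, $a_n$, $\Gamma_n$ denote the same objects with $(y_n,H_n)$ in place of $(y,H)$. With $[t]=\lfloor nt\rfloor/n$, the process of interest is
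\[
X_n(f,t)=\int f\,d\nu_{n,t},\qquad \nu_{n,t}=p\big(F^{B_{n,t}}-F_{n,[t]}\big),
\]
where $f$ is set to zero outside its domain.

\begin{theorem}\label{thm}
Let $p/n\to y\in(0,\infty)$ and $t_0\in(0,1]$, and suppose the following.
\begin{enumerate}
\item[(a)] For every $n$, the entries $x_{ij}=x_{ij}^{(n)}$ are independent and centered, with $\E|x_{ij}|^2=1$. For some $q>2$, $\sup_{i,j,n}\E|x_{ij}|^{4q}<\infty$.
\item[(b)] The nonrandom matrices $T_n$ are Hermitian and nonnegative definite, $\sup_n\|T_n\|<\infty$, and $H_n\to H$ weakly.
\item[(c)] The functions $f_1,f_2$ are analytic in a neighborhood of
\[
\cI=\Big[\liminf_n\lambda_{\min}(T_n)\,(\sqrt{t_0}-\sqrt y)_+^2,\ \limsup_n\lambda_{\max}(T_n)\,\big(1+\sqrt{y/t_0}\big)^2\Big].
\]
\end{enumerate}
Consider either of the following cases.
\begin{enumerate}
\item[(1)] The $x_{ij}$ and $T_n$ are real and $\E x_{ij}^4=3$. Put $\kappa=2$.
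\item[(2)] The $x_{ij}$ are complex, $\E x_{ij}^2=0$ and $\E|x_{ij}|^4=2$. Put $\kappa=1$.
\end{enumerate}
Then $(X_n(f_1,\cdot),X_n(f_2,\cdot))$ converges weakly in $(\ell^\infty([t_0,1]))^2$ to a continuous Gaussian process $(X(f_1,\cdot),X(f_2,\cdot))$. For $f,g\in\{f_1,f_2\}$,
\begin{align}
\E X(f,t)&=-\frac{\kappa-1}{2\pi i}\int_{\cC}f(z)\,
\frac{ty\int\frac{\lambda^2s_t^3(z)}{(1+\lambda ts_t(z))^3}dH(\lambda)}
{\Big(1-ty\int\frac{\lambda^2s_t^2(z)}{(1+\lambda ts_t(z))^2}dH(\lambda)\Big)^2}\,dz,\label{mean}\\
\cov(X(f,t_1),X(g,t_2))&=\frac{\kappa}{4\pi^2}\int_{\cC_1}\int_{\cC_2}f(z_1)\overline{g(z_2)}\,\sigma^2_{t_1,t_2}(z_1,\bar z_2)\,\overline{dz_2}\,dz_1.\label{cov}
\end{align}
Both kernels continue analytically across $\R\setminus\cI$. The contours are any positively oriented simple closed contours around $\cI$, on and inside which $f$ and $g$ are analytic.
\end{theorem}

\begin{remark}\leavevmode
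\begin{itemize}
\item[(1)] For $q=3$ this is Theorem 2.1 of \citet{dd}. Their $\tilde{\underline s}_t$ is our $s_t$. They define $a$ as the quotient obtained from \eqref{aid}, and $\sigma^2$ as the mixed derivative of $\int_0^{(t_1\wedge t_2)a}(1-\lambda)^{-1}d\lambda=\Gamma$.
\item[(2)] That $T_n$ is real in the real case is left implicit there, and it cannot be omitted. Take real Gaussian entries and $f(x)=x$. If $T_n$ is block diagonal with blocks $\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$, then $X_n(f,1)$ has limiting variance $2y$. The blocks $\operatorname{diag}(2,0)$ give the same $H$, but variance $4y$.
\item[(3)] Besides \eqref{MP}, we take two facts from random matrix theory: a moment bound for quadratic forms and the classical bounds for the extreme eigenvalues of a single matrix. They are stated in Appendix \ref{appA}, together with the martingale and tightness criteria that we use.
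\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec3}

\subsection{Outline of the proof}

Throughout, $n\ge2/t_0$, $\|\cdot\|$ is the operator norm, and $\|U\|_\alpha=(\E|U|^\alpha)^{1/\alpha}$. We work with the centered log-determinant
\[
L_n(z,t)=\int\log(x-z)\,d\nu_{n,t}(x),\qquad z\in\C\setminus\R.
\]
Let $J$ be a compact interval containing $\cI$ in its interior, and let $\Omega_n$ be the event that all $\nu_{n,t}$, $t\in[t_0,1]$, are supported in $J$. Since $B_{n,t_0}\le B_{n,t}\le B_{n,1}$, the bounds \eqref{edge} at $t_0$ and $1$, together with \eqref{supp}, give $\PR(\Omega_n)\to1$.

The measure $\nu_{n,t}$ has total mass zero, so the integrand may be replaced by $\log\frac{x-z}{x_0-z}$ with a fixed $x_0\in J$. Hence $\hat L_n=1_{\Omega_n}L_n$ extends analytically to $z\in\C\setminus J$.

\begin{theorem}[Weak convergence of the log-determinants]\label{thm_L}
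The function $\Gamma(\cdot,\cdot,t_1,t_2)$ extends analytically to $(\C\setminus\cI)^2$. If $\cC$ is the boundary of a rectangle with $J$ in its interior, then $\hat L_n$ converges weakly in $\ell^\infty(\cC\times[t_0,1])$ to a continuous Gaussian process $L$ with
\begin{equation}\label{Lpar}
\E L(z,t)=\frac{1-\kappa}2\,\Gamma(z,z,t,t),\quad
\cov(L(z_1,t_1),L(z_2,t_2))=\kappa\,\Gamma(z_1,\bar z_2,t_1,t_2).
\end{equation}
\end{theorem}

We deduce this by complex analysis from the next result, which concerns only fixed nonreal points and is proved in Section \ref{sec4}.

\begin{theorem}\label{thm_z}\leavevmode
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $L_n$ on $(\C\setminus\R)\times[t_0,1]$ converge to Gaussian laws satisfying \eqref{Lpar}.
\item[(ii)] For each nonreal $z$, the processes $L_n(z,\cdot)$ are asymptotically uniformly equicontinuous in probability.
\item[(iii)] For each $\rho\ge1$ there are $C>0$ and an integer $m\ge1$ such that
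\[
\big\|\sup_t|L_n(z,t)|\big\|_q\le\exp(C|\im z|^{-m})
\]
for all $n$ and all nonreal $z$ with $|z|\le\rho$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm} using Theorem \ref{thm_L}}

Choose $J$ and the rectangle so that $f_1,f_2$ are analytic on and inside $\cC$. On $\Omega_n$ we have $\partial_z\hat L_n(z,t)=\int(z-x)^{-1}d\nu_{n,t}(x)$. Cauchy's formula and integration by parts therefore give
\[
X_n(f,t)=-\frac1{2\pi i}\int_\cC f'(z)\hat L_n(z,t)\,dz\qquad\text{on }\Omega_n.
\]
The right-hand side is linear in $\hat L_n$ and continuous for the supremum norms. Thus the two processes converge jointly to a continuous Gaussian limit.

Insert \eqref{Lpar} and integrate by parts again. This yields \eqref{cov} and
\[
\E X(f,t)=-\frac{\kappa-1}{2\pi i}\int_\cC f(z)\,\frac{t\,da/dz}{2(1-ta)}\,dz,\qquad a=a(z,z,t,t).
\]
Letting $z_2\to z_1$ in \eqref{aid} with $t_1=t_2=t$ shows $\partial_zs_t=s_t^2/(1-ta)$. Hence
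\[
\frac{da}{dz}=\frac{2y}{1-ta}\int\frac{\lambda^2s_t^3}{(1+\lambda ts_t)^3}\,dH(\lambda),
\]
which gives \eqref{mean}. Both kernels are derivatives of $\Gamma$, so they are analytic off $\cI$ and the contours may be deformed. \qed

\subsection{Proof of Theorem \ref{thm_L} using Theorem \ref{thm_z}}

\textbf{Step 1:} \textit{Crossing the real axis.} We claim that, for compact $S\subset\C\setminus J$,
\begin{equation}\label{locbd}
\sup_n\Big\|\sup_{z\in S}\sup_t|\hat L_n(z,t)|\Big\|_q<\infty.
\end{equation}
It suffices to treat a neighborhood of each point. For a nonreal point, use (iii) and Cauchy's formula on a small circle. For a real point $x\notin J$ we add a Phragm\'en--Lindel\"of weight; this is an elementary case of the $\log\log$ principle of \citet{levinson}.

Take $C,m$ from (iii) with $\rho=|x|+1$, and choose $\varepsilon\in(0,1]$ with $[x-\varepsilon,x+\varepsilon]\cap J=\emptyset$. Put $u_\pm=\varepsilon\pm(z-x)$ and $\vartheta=\pi/(4m)$. On the closed rhombus $\mathcal R=\{z:|\arg u_\pm|\le\vartheta\}$ we have $\re u_\pm^{-m}\ge|u_\pm|^{-m}/2$. Hence
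\[
h(z)=\exp\big\{-2C(\sin\vartheta)^{-m}(u_+^{-m}+u_-^{-m})\big\}
\]
is continuous on $\mathcal R$, with value $0$ at $x\pm\varepsilon$, and is analytic without zeros in the interior. On $\partial\mathcal R$ we have $|\im z|=\min(|u_+|,|u_-|)\sin\vartheta$, so $|h(z)|\le\exp(-C|\im z|^{-m})$ there. Now (iii) and Minkowski's inequality, applied to
\[
\hat L_n(z,t)=\frac1{2\pi i\,h(z)}\int_{\partial\mathcal R}\frac{h(\zeta)\hat L_n(\zeta,t)}{\zeta-z}\,d\zeta,
\]
prove \eqref{locbd} for a small disc around $x$.

\medskip\noindent
\textbf{Step 2:} \textit{Continuation of $\Gamma$.} By \eqref{locbd}, the analytic functions
\[
(z_1,z_2)\mapsto\cov(\hat L_n(z_1,t_1),\hat L_n(\bar z_2,t_2))
\]
are locally uniformly bounded on $(\C\setminus J)^2$. At nonreal points they converge to $\kappa\Gamma(z_1,z_2,t_1,t_2)$, by (i) and uniform integrability ($q>2$). Montel's theorem provides the extension to $(\C\setminus J)^2$, and $J$ may be taken arbitrarily close to $\cI$.

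\medskip\noindent
\textbf{Step 3:} \textit{Weak convergence.} By Cauchy's estimate, \eqref{locbd} also holds for $\partial_z\hat L_n$. So the Lipschitz constant of $\hat L_n$ in $z\in\cC$ is bounded in probability, uniformly in $t$. Applying (ii) on a fine finite net of nonreal points of $\cC$, we obtain asymptotic equicontinuity on $\cC\times[t_0,1]$. Hence $\hat L_n$ is asymptotically tight and all its weak limit points have continuous paths \citep[Theorem 1.5.7 and Addendum 1.5.8]{vw}. By (i), they have the same Gaussian finite-dimensional laws on a dense set. The limit is therefore unique and Gaussian, and \eqref{Lpar} holds everywhere by continuity. \qed

\section{Proof of Theorem \ref{thm_z}}\label{sec4}

\subsection{The exchange scheme}

Since $L_n(z,t)=L_n(z,[t])$, we take time parameters in the grid $\{[t]:t\in[t_0,1]\}$ unless stated otherwise. Fix $\rho\ge1$. Spectral parameters satisfy $|z|\le\rho$ and $|\im z|\ge\eta$, where $\eta\in(0,1]$.

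The letter $K$ denotes a bound of the form $C\eta^{-m}$. The constants $C,m$ may change from line to line, but do not depend on $\eta,n,j,z,t$. We write $U=O(\varepsilon)$ if $|U|\le K\varepsilon$ surely (in operator norm for matrices), and $U=O_\alpha(\varepsilon)$ if $\|U\|_\alpha\le e^K\varepsilon$.

Let $T=T_n$, let $\E_j$ be conditional expectation given $x_1,\dots,x_j$, and put
\[
\tau(A)=n^{-1}\tr(TA),\qquad\langle A\rangle_j=r_j^*Ar_j-\tau(A).
\]
Given $(z,t)$, set $s=s_{n,t}(z)$ and $b=-zs$. For $j\le nt$ define
\[
D_j=B_{n,j/n}+(t-j/n)bT-z,\qquad R_j=D_j^{-1},\qquad G_j=(D_j-r_jr_j^*)^{-1}.
\]
The matrix $G_j$ depends only on $x_1,\dots,x_{j-1}$, and
\begin{equation}\label{swap}
D_{j-1}=G_j^{-1}+bT/n,\qquad D_j=G_j^{-1}+r_jr_j^*.
\end{equation}
The path ends at $D_{nt}=B_{n,t}-z$. At its start, \eqref{MP} says that
\begin{equation}\label{start}
b\,\tau(R_0)=1-b,\qquad\tr R_0=p\int\frac{dF_{n,t}(x)}{x-z}.
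\end{equation}
Finally, let
\[
\xi_j=b\langle G_j\rangle_j,\qquad\delta_j=b\,\tau(G_j-R_0),\qquad w_j=\xi_j+\delta_j,
\]
so that $1+w_j=b(1+r_j^*G_jr_j)$ by \eqref{start}. In this section a prime marks the quantities belonging to a second pair $(z',t')$. The following elementary bounds are verified in Appendix \ref{appB}.

\begin{lemma}\label{lem_det}\leavevmode
\begin{enumerate}
\item[(i)] $1/K\le|s|\le K$, and $\|(P+ubT-z)^{-1}\|\le1/\eta$ for all Hermitian $P\ge0$ and all $u\ge0$.
\item[(ii)] $(t\wedge t')|a_n(z,z',t,t')|\le1-1/K$.
\item[(iii)] $|1+\theta w_j|\ge1/K$ for all $\theta\in[0,1]$.
\item[(iv)] If $z=z'$, then $b'-b=O(|t'-t|)$.
\item[(v)] For fixed $z,z'$, we have $a_n(z,z',[t],[t'])\to a(z,z',t,t')$ uniformly in $t,t'\in[t_0,1]$, and the limit is continuous in $(t,t')$. The same holds for $\Gamma_n$ and $\Gamma$.
\end{enumerate}
\end{lemma}

In particular, $b$, $R_j$, $G_j$, $\delta_j$, $a_n$, $\Gamma_n$ and $\beta_j=b/(1+w_j)$ are all $O(1)$. The resolvent identity and the Sherman--Morrison formula, applied to \eqref{swap}, give
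\begin{equation}\label{step}
R_{j-1}=G_j-\frac bnG_jTG_j+O(n^{-2}),\qquad R_j=G_j-\beta_jG_jr_jr_j^*G_j.
\end{equation}
By \eqref{qf}, the $\xi_j$ are martingale differences with $\|\xi_j\|_{2q}\le Kn^{-1/2}$. In the real case $T^{1/2}G_jT^{1/2}$ is symmetric. So in both cases \eqref{qcov} gives
\begin{equation}\label{condcov}
\E_{j-1}[\xi_j\xi_j']=\frac\kappa nQ_j,\qquad\text{where }Q_j=bb'\,\tau(G_jTG_j'),\quad j\le n(t\wedge t').
\end{equation}
Only two traces have to be estimated.

\begin{lemma}\label{lem_one}
$\delta_j=O_{2q}(n^{-1})$, and hence $w_j=O_{2q}(n^{-1/2})$.
\end{lemma}

\begin{lemma}\label{lem_two}
$\displaystyle\frac1n\sum_{j\le n(t\wedge t')}Q_j=\Gamma_n(z,z',t,t')+O_q(n^{-1/2})$.
\end{lemma}

These lemmas, proved in Section \ref{sec_traces}, lead to the central expansion.

\begin{theorem}[Martingale approximation]\label{thm_mart}
With $N_n(z,t)=\sum_{j\le nt}\xi_j$,
\[
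L_n(z,t)=N_n(z,t)+\frac{1-\kappa}2\,\Gamma_n(z,z,t,t)+O_q(n^{-1/2}).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm_z} using Theorem \ref{thm_mart}}

The grid has at most $n$ points. The maximum over $t$ of the modulus of the remainder in Theorem \ref{thm_mart} is therefore $O_q(n^{1/q-1/2})$, which tends to zero because $q>2$. The deterministic term is $O(1)$ and converges uniformly to the continuous mean in \eqref{Lpar}, by Lemma \ref{lem_det}(v). It remains to consider $N_n$.

Given finitely many pairs $(z,t)$, the variables $\xi_j1_{\{j\le nt\}}$ form a vector of martingale differences with $\sum_j\E|\xi_j|^4=O(1/n)$. By \eqref{condcov} and Lemma \ref{lem_two}, $\sum_j\E_{j-1}[\xi_j\xi_j']$ converges in probability to $\kappa\Gamma$. Replacing $z$ by $\bar z$ conjugates $\xi_j$, so this determines the limiting conditional covariances of all real and imaginary parts. The martingale central limit theorem and the Cram\'er--Wold device give (i).

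Now let $z=z'$ and $t<t'$. For $j\le nt$,
\[
G_j'-G_j=\big\{(t-j/n)b-(t'-j/n)b'\big\}\,G_j'TG_j,
\]
so $b'G_j'-bG_j=O(t'-t)$ by Lemma \ref{lem_det}(iv). Since
\[
N_n(z,t')-N_n(z,t)=\sum_{j\le nt}\langle b'G_j'-bG_j\rangle_j+\sum_{nt<j\le nt'}\xi_j',
\]
the inequalities \eqref{qf} and \eqref{burk} yield
\[
\|N_n(z,t')-N_n(z,t)\|_q\le K(t'-t)^{1/2},\qquad\text{and likewise}\quad\|N_n(z,1)\|_q\le K.
\]
The increment bound persists under linear interpolation between grid points. By Kolmogorov's inequality \eqref{kolm}, the supremum norm and a H\"older seminorm of the interpolated process have $L^q$-norm at most $K$. This proves (ii). Taking $\eta=\min(1,|\im z|)$, it also proves (iii). \qed

\subsection{Proof of Theorem \ref{thm_mart}}

\textbf{Step 1:} \textit{An exact identity.} We show that $L_n(z,t)=\sum_{j\le nt}\Delta_j$, where
\[
\Delta_j=\log(1+w_j)+1-b-b\int_0^1\tau\big((G_j^{-1}+ubT/n)^{-1}\big)\,du.
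\]
By Lemma \ref{lem_det}(iii), $1+w_j\notin(-\infty,0]$, so $\Delta_j$ is analytic in $z\in\C\setminus\R$. By \eqref{swap} we have $1+w_j=b\det(D_jG_j)$. By Jacobi's formula, the exponential of $b\int_0^1\tau(\cdots)\,du$ is $\det(D_{j-1}G_j)$. The determinants telescope:
\[
\exp\sum_{j\le nt}\Delta_j=(be^{1-b})^{nt}\,\frac{\det(B_{n,t}-z)}{\det(tbT-z)}.
\]
The logarithmic derivative of this expression in $z$ is
\[
nt\,\big(b^{-1}-1-\tau(R_0)\big)\,\partial_zb+\tr R_0-\tr(B_{n,t}-z)^{-1}.
\]
By \eqref{start}, the first term vanishes and the rest equals $\partial_zL_n(z,t)$. As $z\to\pm i\infty$, we have $b\to1$ and all resolvents tend to zero. Thus $\sum_j\Delta_j$ tends to zero, as does $L_n(z,t)$, and the identity follows.

\medskip\noindent
\textbf{Step 2:} \textit{Taylor expansion.} Take $(z',t')=(z,t)$ in $Q_j$. Expanding the inverse under the integral and using $b\tau(G_j)=1-b+\delta_j$, we get
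\[
\Delta_j=\log(1+w_j)-\delta_j+\frac{Q_j}{2n}+O(n^{-2})
=\xi_j+\frac{1-\kappa}{2n}Q_j+V_j+O(n^{-2}),
\]
where
\[
V_j=\log(1+w_j)-w_j+\frac\kappa{2n}Q_j.
\]
By Lemma \ref{lem_det}(iii) and Taylor's formula, $\log(1+w_j)-w_j$ is $O(|w_j|^2)$ and also equals $-w_j^2/2+O(|w_j|^3)$. The first estimate and Lemma \ref{lem_one} give $V_j=O_q(n^{-1})$. Since $\E_{j-1}w_j^2=\delta_j^2+\kappa Q_j/n$ and $\delta_j=O(1)$, the second estimate and \eqref{qf} give
\[
\E_{j-1}V_j=O\big(|\delta_j|^2+n^{-3/2}\big)=O_q(n^{-3/2}).
\]
Hence $\sum_jV_j=O_q(n^{-1/2})$ by \eqref{burk}, and Lemma \ref{lem_two} finishes the proof. \qed

\subsection{Proofs of Lemmas \ref{lem_one} and \ref{lem_two}}\label{sec_traces}

Both proofs telescope a trace by means of \eqref{step} and end with the discrete Gronwall inequality: if $0\le d_l\le\varepsilon+\frac Kn\sum_{j<l}d_j$ for $1\le l\le k$, where $k\le n$, then $d_l\le\varepsilon e^K$ for these $l$.

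\begin{proof}[Proof of Lemma \ref{lem_one}]
Put $A_j=G_jTG_j$. By \eqref{step},
\[
\tr T(R_j-R_{j-1})=b\,\tau(A_j)-\beta_jr_j^*A_jr_j+O(n^{-1})=bY_j+O(n^{-1}),
\]
where
\[
Y_j=\frac{w_j\tau(A_j)-\langle A_j\rangle_j}{1+w_j}=w_j\tau(A_j)-\langle A_j\rangle_j-w_jY_j.
\]
Both $w_j$ and $Y_j$ are $O(|\delta_j|+|\xi_j|+|\langle A_j\rangle_j|)$. Using \eqref{qf} and $\delta_j=O(1)$, we obtain
\begin{align*}
\|Y_j\|_{2q}&\le K\big(\|\delta_j\|_{2q}+n^{-1/2}\big),\\
\E_{j-1}Y_j&=\delta_j\tau(A_j)-\E_{j-1}[w_jY_j]=O\big(|\delta_j|+n^{-1}\big).
\end{align*}
Since $G_l=R_{l-1}+O(n^{-1})$, telescoping gives $\delta_l=\frac{b^2}n\sum_{j<l}Y_j+O(n^{-1})$. Apply \eqref{burk} and note that $\big(\sum_{j<l}(\|\delta_j\|_{2q}+n^{-1/2})^2\big)^{1/2}\le1+\sum_{j<l}\|\delta_j\|_{2q}$. The result is
\[
\|\delta_l\|_{2q}\le\frac Kn+\frac Kn\sum_{j<l}\|\delta_j\|_{2q},
\]
and Gronwall's inequality applies.
\end{proof}

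\begin{proof}[Proof of Lemma \ref{lem_two}]
Put $U=G_jTG_j'TG_j$ and $U'=G_j'TG_jTG_j'$. By \eqref{step},
\begin{align*}
&\tr(TR_jTR_j')-\tr(TR_{j-1}TR_{j-1}')\\
&\qquad=\{b\,\tau(U)-\beta_jr_j^*Ur_j\}+\{b'\tau(U')-\beta_j'r_j^*U'r_j\}\\
&\qquad\quad+\beta_j\beta_j'\,(r_j^*G_jTG_j'r_j)(r_j^*G_j'TG_jr_j)+O(n^{-1}).
\end{align*}
By \eqref{qf}, each quadratic form $r_j^*Ar_j$ here equals $\tau(A)+O_{2q}(n^{-1/2})$. The factors $\beta_j,\beta_j'$ are $O(1)$, and by Lemma \ref{lem_one} they differ from $b,b'$ by $O_{2q}(n^{-1/2})$. Replace first the quadratic forms, using H\"older's inequality, and then these factors. The braces vanish, and the right-hand side becomes
\[
bb'\,\tau(G_jTG_j')^2+O_q(n^{-1/2}).
\]
The initial value is $bb'\tau(R_0TR_0')=a_n$, where $a_n=a_n(z,z',t,t')$. Since $Q_l=bb'\tau(R_{l-1}TR_{l-1}')+O(n^{-1})$, telescoping gives
\[
Q_l=a_n+\frac1n\sum_{j<l}Q_j^2+O_q(n^{-1/2}).
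\]
The function $\phi(u)=a_n/(1-ua_n)$ solves $d\phi/du=\phi^2$, and it is $O(1)$ on $[0,t\wedge t']$ by Lemma \ref{lem_det}(ii). So $\phi(l/n)$ satisfies the same recursion with error $O(n^{-1})$. As $Q_j=O(1)$, we have $|Q_j^2-\phi(j/n)^2|\le K|Q_j-\phi(j/n)|$, and Gronwall's inequality gives $Q_l=\phi(l/n)+O_q(n^{-1/2})$. Now sum over $l$ and use $\int_0^{t\wedge t'}\phi(u)\,du=\Gamma_n(z,z',t,t')$.
\end{proof}

\appendix

\section{Standard results used in the proofs}\label{appA}

\textit{Quadratic forms.} Under (a), Lemma B.26 of \citet{bs10} gives $\E|x_j^*Mx_j-\tr M|^\alpha\le C(\tr MM^*)^{\alpha/2}$ for nonrandom $M$ and $2\le\alpha\le2q$. So, if $A$ is a bounded function of $x_1,\dots,x_{j-1}$,
\begin{equation}\label{qf}
\E_{j-1}\langle A\rangle_j=0,\qquad\E_{j-1}|\langle A\rangle_j|^\alpha\le C\|A\|^\alpha n^{-\alpha/2}.
\end{equation}
Multiplying out shows that
\begin{equation}\label{qcov}
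\E\big[(x_j^*Mx_j-\tr M)(x_j^*M'x_j-\tr M')\big]=\kappa\tr(MM').
\end{equation}
This holds for all nonrandom $M,M'$ in case (2), and for complex symmetric ones in case (1).

\medskip\noindent
\textit{Martingales.} Let $(Y_j)$ be adapted and $\alpha\ge2$. Burkholder's inequality \citep[Theorem 2.10]{hh} for $Y_j-\E_{j-1}Y_j$ and Minkowski's inequality give
\begin{equation}\label{burk}
\Big\|\sum_jY_j\Big\|_\alpha\le\sum_j\|\E_{j-1}Y_j\|_\alpha+C_\alpha\Big(\sum_j\|Y_j\|_\alpha^2\Big)^{1/2}.
\end{equation}
We use the martingale central limit theorem in the following form \citep[Corollary 3.1 and the remarks after it]{hh}. If real martingale differences $Y_{nj}$ satisfy $\sum_j\E Y_{nj}^4\to0$, and $\sum_j\E_{j-1}Y_{nj}^2$ tends in probability to a constant $v$, then $\sum_jY_{nj}$ converges in law to $\mathcal N(0,v)$.

\medskip\noindent
\textit{Kolmogorov's inequality} \citep[Appendix A]{fv}. Let $W$ be a continuous process on a compact subinterval of $[0,1]$ with $\|W(t')-W(t)\|_q\le c|t'-t|^{1/2}$, where $q>2$. Then, for $0<\gamma<1/2-1/q$,
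\begin{equation}\label{kolm}
\Big\|\sup_{t\ne t'}\frac{|W(t')-W(t)|}{|t'-t|^\gamma}\Big\|_q\le C_{q,\gamma}\,c.
\end{equation}

\medskip\noindent
\textit{Extreme eigenvalues.} For fixed $t\in(0,1]$, the matrix $S=n^{-1}\sum_{j\le nt}x_jx_j^*$ satisfies
\begin{equation}\label{edge}
(\sqrt t-\sqrt y)_+^2-o_{\PR}(1)\le\lambda_{\min}(S)\le\lambda_{\max}(S)\le(\sqrt t+\sqrt y)^2+o_{\PR}(1).
\end{equation}
For independent standardized entries that have bounded fourth moments and are uniformly $o(\sqrt n)$, this is contained in (9.7.8) and (9.7.9) of \citet{bs10}. To pass to (a), truncate at $n^{1/4}$. This alters the data with probability at most $Cn^{2-q}\to0$. It changes the means and variances by at most $Cn^{-3/2}$, so standardizing again perturbs the matrix $n^{-1/2}(x_{ij})$ by $o_{\PR}(1)$ in Frobenius norm.

Finally, fix $n$ and apply \eqref{edge} to Gaussian samples with population covariance $T_n\otimes I_N$, $N\to\infty$, whose limiting spectral law is $F_{n,t}$. This gives the familiar inclusion
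\begin{equation}\label{supp}
\operatorname{supp}F_{n,t}\subset\big[\lambda_{\min}(T_n)(\sqrt t-\sqrt{y_n})_+^2,\ \lambda_{\max}(T_n)(\sqrt t+\sqrt{y_n})^2\big].
\end{equation}

\section{Proof of Lemma \ref{lem_det}}\label{appB}

By conjugation we may assume $\im z\ge\eta$.

(i) By \eqref{supp}, the measures $\underline F_{n,t}$ are supported in a fixed compact subset of $[0,\infty)$. Hence $1/K\le\im s\le|s|\le1/\eta$. From $b=1-\int x(x-z)^{-1}d\underline F_{n,t}(x)$ we see that $\im b\le0$. So $D=P+ubT-z$ satisfies $\im(v^*Dv)\le-\eta|v|^2$ for all vectors $v$, and $\|D^{-1}\|\le1/\eta$.

(ii) Identity \eqref{aid} for the pairs $(z,t)$ and $(\bar z,t)$ gives
\begin{equation}\label{ward}
1\ge1-t\,a_n(z,\bar z,t,t)=\frac{|s|^2\im z}{\im s}\ge\eta|s|\ge1/K.
\end{equation}
Now use the Cauchy--Schwarz inequality
\[
|a_n(z,z',t,t')|^2\le a_n(z,\bar z,t,t)\,a_n(z',\bar z',t',t').
\]

(iii) Write $G_j^{-1}=P+ubT-z$ as in (i), and put $v=G_jr_j$. Then
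\[
z\,r_j^*G_jr_j=v^*\big(zP-u|z|^2\bar sT-|z|^2\big)v
\]
has nonnegative imaginary part. Moreover, $\im(-1/s)\ge\eta$ by \eqref{ward}. Thus the bracket in
\[
1+\theta w_j=-s\big[(1-\theta)(-1/s)+\theta z(1+r_j^*G_jr_j)\big]
\]
has imaginary part at least $\eta$, and $|1+\theta w_j|\ge\eta|s|$.

(iv) Let $t\le t'$. For $z=z'$, identity \eqref{aid} becomes $(s'-s)(1-ta_n)=(t'-t)s'a_n$. Apply (i) and (ii), recalling that $t\ge t_0/2$.

(v) Let $t_n\to t$ in $[t_0,1]$. By the proof of (i), $s_{n,[t_n]}(z)$ stays in a compact subset of $\C^+$. Each limit point solves the first equation in \eqref{MP}, and therefore equals $s_t(z)$. Consequently $a_n(z,z',[t_n],[t_n'])\to a(z,z',t,t')$ whenever $(t_n,t_n')\to(t,t')$. On a compact set, this is equivalent to uniform convergence to a continuous limit. By (ii), the same follows for $\Gamma_n$. \qed

\end{document}
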